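\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\rat}{\mathbf{rat}}
\newcommand{\pol}{\mathbf{pol}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Rational loops on homogeneous spaces]{Spaces of rational loops on\\ compact homogeneous spaces}
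\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the loop space of a compact homogeneous space $X$ with its subspace of rational loops of degree at most $n$. For every symmetric space, in particular for the real Grassmannians, we find the exact dimension up to which the two are homotopy equivalent. For a general $X$ they become equivalent in the limit. The range of equivalence grows linearly in $n$ for every equivariant embedding of $X$ if and only if the isotropy Lie algebra is its own normalizer.
\end{abstract}

\maketitle

\section{Introduction.}

By a theorem of Segal \cite{Seg}, spaces of holomorphic spheres in $\CP^m$ approximate the double loop space of $\CP^m$ in a range which grows with the degree. This was extended to Grassmannians in \cite{Kir} and to flag manifolds in \cite{BHMM}. Mostovoy found a counterpart of Segal's theorem for real rational loops on $\RP^m$. Here we determine how far his theorem extends to other compact homogeneous spaces.

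A map is a \emph{homotopy equivalence up to dimension $N$} if it is bijective on $\pi_j$ for $j<N$ and surjective on $\pi_N$, for all basepoints. Let $\rat_n(m)\subset\Omega\RP^m$ consist of the based loops $\RP^1\to\RP^m$ given by $m+1$ real forms of degree $n$ with no common real zero.

\begin{thm}{\rm\cite{Mos}}\label{thm:old}
For $m>1$ the inclusion of $\rat_n(m)$ into the component $(\Omega\RP^m)_{n\bmod 2}$ is a homotopy equivalence up to dimension $n(m-1)$.
\end{thm}

Kozlowski and Yamaguchi \cite{KY,Yam}, working with tuples of polynomials, raised the bound to the optimal value $(n+1)(m-1)-1$. There are versions with source $\RP^k$ \cite{AKY} and with toric targets \cite{KOY,KY2}. All of these use the fact that the tuples in question form the complement of a discriminant in an affine space, which is no longer true when the target is cut out by equations. For Grassmannians it is shown in \cite{AKY} that the rational maps of all degrees together have the weak homotopy type of the continuous mapping space, but no range is obtained for bounded degree.

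Let $K$ be a compact connected Lie group and let $X=K/L$ have dimension $d>0$. Embed $X$ as the orbit $Kx_0$ in a real orthogonal representation $V$. We identify $\RP^1$ with the circle $|z|=1$, with basepoint $1$. A loop on $X$ is \emph{rational} if its coordinates are rational functions of $z$. Its \emph{degree} is the number of its poles in the unit disc, counted with multiplicities.

\begin{defn}
The space $\rat_n(X)$ is the subspace of $\Omega X$ formed by the rational loops of degree at most $n$. The direct limit of these spaces is $\rat_\infty(X)$.
\end{defn}

Embed $\RP^m$ by $[p]\mapsto pp^T/p^Tp$. If $p$ is a tuple of coprime forms of degree $n$, the poles of the corresponding loop are the $2n$ roots of $p^Tp$. So our degree is the usual one, and $\rat_n(m)$ is the part of $\rat_n(\RP^m)$ in the component $n\bmod 2$. In the same way the Pl\"ucker embedding gives the usual degree of a loop on a Grassmannian.

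Suppose first that $(K,L)$ is a symmetric pair. Closed geodesics through $x_0$ are orbits of one-parameter subgroups, so they are rational loops. By their index we mean the Morse index with fixed endpoints. Write $B(\,\cdot\,;t)$ for the Poincar\'e series with coefficients in $\Z/2$.

\begin{thm}\label{thm:sym}
Let $X$ be a compact symmetric space with any equivariant embedding, and let $\Omega'$ be a component of $\Omega X$. Let $\iota\le\infty$ be the least index of a closed geodesic in $\Omega'$ of degree greater than $n$. Then
\[ \rat_n(X)\cap\Omega'\hookrightarrow\Omega' \]
is a homotopy equivalence up to dimension $\iota-1$ and, if $\iota<\infty$, not up to dimension $\iota$. The inclusion is injective on mod $2$ homology in all dimensions, and
\[ B(\rat_n(X);t)=\sum_C t^{\ind C}B(C;t), \]
where $C$ runs over the $L$-orbits of closed geodesics through $x_0$ of degree at most $n$.
\end{thm}

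\begin{cor}\label{cor:gr}
Let $X$ be the Grassmannian of $k$-planes in $\R^{k+m}$, where $1\le k\le m$ and $m>1$, and put $r=\min(k,n+2)$. The inclusion of the rational loops of Pl\"ucker degrees $n,n-2,\ldots$ into $(\Omega X)_{n\bmod 2}$ is a homotopy equivalence up to dimension
\[ (n+2-r)(m-1)+\binom r2-1, \]
and this is optimal for all $k$, $m$ and $n$.
\end{cor}

The case $k=1$ is the sharp form of Theorem~\ref{thm:old}. Now let $X$ be arbitrary.

\begin{thm}\label{thm:limit}
For every compact homogeneous space and every equivariant embedding, the map $\rat_\infty(X)\to\Omega X$ is a weak homotopy equivalence.
\end{thm}

One might expect a growing range of equivalence whenever $\pi_1X$ is finite. This is false, and the correct condition involves the Lie algebras $\fl\subset\fk$ of $L$ and $K$.

\begin{thm}\label{thm:hom}
The following conditions on $X=K/L$ are equivalent:

{\rm a)} $\fl$ is its own normalizer in $\fk$;

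{\rm b)} for every equivariant embedding there is $s>0$ such that, for all large $n$, the inclusion $\rat_n(X)\hookrightarrow\Omega X$ is a homotopy equivalence up to dimension $\lfloor s(n+1)\rfloor-d$;

{\rm c)} for every equivariant embedding this inclusion is bijective on $\pi_0$ for all large $n$.
\end{thm}

\begin{rem}
Condition a) holds if $K$ and $L$ have the same rank, for example for all complex and quaternionic flag manifolds. It fails for the complete flags in $\R^3$, and for $SU(2)$ acting on itself by left translations. We give a formula for $s$, but we do not determine the optimal slope for non-symmetric spaces, nor how large $n$ must be in b).
\end{rem}

Our proofs use factorization in loop groups \cite{PS} in place of discriminants. In section~2 we move all the poles of a rational loop to $0$ and $\infty$ without raising its degree, so that it becomes a polynomial loop. Section~3 contains the proof of Theorem~\ref{thm:limit}, and section~4 deals with symmetric spaces. Algebraic models for loops on symmetric spaces go back to Quillen, see \cite{Mit}. The decomposition of polynomial loops used in section~4 is due to Nadler \cite{Nad} and to Chen and Nadler \cite{CN}, who, for connected $L$, identify the space of these loops with a real affine Grassmannian. Theorem~\ref{thm:hom} is proved in sections~5 and~6. The stratification by contact orders in section~5 is modelled on those used for arc spaces \cite{DL} and for symplectic cohomology \cite{GP}.

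\section{Meromorphic discs and polynomial loops.}

Let $\mathcal LX$ be the free loop space and $R_n\subset\mathcal LX$ the subspace of rational loops of degree at most $n$. Let $P_n\subset R_n$ consist of the \emph{polynomial} loops, whose coordinates are Laurent polynomials, and put $\pol_n=P_n\cap\Omega X$. Evaluation at $1$ is $K$-equivariant. So $P_n\subset R_n\subset\mathcal LX$ are bundles over $X$ with fibres $\pol_n\subset\rat_n(X)\subset\Omega X$, and the free and the based inclusions have the same connectivity.

We begin with some standard facts. Embed $K$ in a special unitary group, and let $G$ be its complexification, with Lie algebra $\fg$. A star denotes the conjugate transpose. The orbit $Y=Gx_0$ is a closed smooth subvariety of $V\otimes\C$, isomorphic to $G/L_\C$ \cite{Bir}. The map $(k,\xi)\mapsto k\exp(i\xi)x_0$ is a real-analytic isomorphism $K\times_L\fl^\perp\to Y$ \cite{Mw}. Hence $Y\cap V=X$, and every $y\in Y$ can be written as
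\begin{equation}\label{eq:polar}
y=\exp(i\xi(y))\,x(y),\qquad \xi(y)\in\fk,\quad x(y)\in X,
\end{equation}
where $\xi$ is real-analytic and vanishes on $X$. As $Y$ is Stein, there is a holomorphic retraction $\nu$ of a neighbourhood of $Y$ onto $Y$.

Let $W$ be the Wiener algebra of absolutely convergent Fourier series. Let $W_+$ and $W_-$ be its subalgebras of series in $z$ and in $z^{-1}$. We write $X(W)$, $Y(W)$, $G(W_+)$ and so on for the spaces of loops with coordinates in these algebras, with the Wiener topology. By the Wiener--L\'evy theorem, real-analytic maps induce continuous maps of such spaces. Smoothing by convolution shows that $X(W)\to\mathcal LX$ is a weak equivalence. We need two factorizations.

\smallskip
(F1) \emph{A Wiener loop $p$ with values in $\exp(i\fk)$ equals $b^*b$ for some $b\in G(W_+)$, unique up to a constant left factor in $K$. The factor normalized by $b(0)\in\exp(i\fk)$ depends continuously on $p$.}

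For the general linear group this is the classical spectral factorization \cite{CG}. The normalized factor takes values in $G$ when $p$ is smooth \cite[Theorem~8.1.1]{PS}, and hence in general by continuity.

\smallskip
(F2) \emph{On a neighbourhood of the diagonal in $Y(W)\times Y(W)$ there are continuous maps $\eta_\pm$ to $\fg\otimes W_\pm$, vanishing on the diagonal, such that $y=\exp(\eta_+)\exp(\eta_-)y'$ for all $(y,y')$ in this neighbourhood.}

Indeed, nearby points $y,y'$ of $Y$ satisfy $y=\exp(\eta)y'$ for a unique small $\eta\in\fg$ orthogonal to the isotropy algebra of $y'$, and $\eta$ is real-analytic in $(y,y')$. Now apply the implicit function theorem to $(\eta_+,\eta_-)\mapsto\exp(\eta_+)\exp(\eta_-)$.

\smallskip
Let $\M_n$ be the space of those $y\in Y(W)$ for which $qy$ has coordinates in $W_+$ for some monic polynomial $q$ of degree $n$ with roots in the open unit disc. Its points are meromorphic discs in $Y$ with at most $n$ poles. The group $G(W_+)$ acts on $\M_n$ and preserves the poles and their orders. By the reflection principle, $\M_n\cap X(W)=R_n$.

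\begin{prop}\label{prop:rho}
The uniform and the Wiener topologies on $R_n$ coincide. There is a deformation retraction of $Y(W)$ onto $X(W)$ of the form $y\mapsto b_t(y)y$, with $b_t(y)\in G(W_+)$. Its endpoint $\rho$ retracts $\M_n$ onto $R_n$ without changing the poles in the disc.
\end{prop}

\begin{proof}
Let $f=\sum f_jz^j$ be a coordinate of the difference of two loops in $R_n$. It has at most $2n$ poles in the disc, so by Kronecker's theorem the Hankel matrix $(f_{-j-k-1})_{j,k\ge0}$ has rank at most $2n$. The operator norm of this matrix is at most $\|f\|_\infty$, so its trace norm is at most $2n\|f\|_\infty$. The trace norm bounds the sum of the absolute values along any diagonal, and two diagonals contain all the $f_j$ with $j<0$. As $f$ is real, $\|f\|_W\le(8n+1)\|f\|_\infty$.

Let $b_t(y)$ be the normalized factor of $\exp(-2it\xi(y))$ given by (F1). It equals $1$ if $t=0$ or $y\in X(W)$. The loop $b_1(y)\exp(i\xi(y))$ is unitary, so $b_1(y)y\in X(W)$ by \eqref{eq:polar}.
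\end{proof}

\begin{prop}\label{prop:pol}
The inclusion $P_n\hookrightarrow R_n$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
For $0\le\delta<1$ let $R_n^\delta\subset R_n$ consist of the loops whose poles in the disc satisfy $|z|\le\delta$. These are the loops on $X$ of the form $T/|q|^2$, where $q$ is monic of degree $n$ with roots in $|z|\le\delta$, and $T$ is a $V$-valued trigonometric polynomial of degree at most $n$. Such pairs $(q,T)$ form a compact semialgebraic set, and a loop in $R_n$ is determined by its values at $4n+1$ points. Thus the $R_n^\delta$ are nested compact semialgebraic sets, and $\bigcap_{\delta>0}R_n^\delta=R_n^0=P_n$.

Consider a map $(D^j,S^{j-1})\to(R_n,P_n)$, which we regard as a compact family of loops $y$. We must deform it into $P_n$ as a map of pairs. Since we can apply $\rho$, we may use any homotopy in $\M_n$ during which the discs parametrized by $S^{j-1}$ have poles only at $0$.

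First we move the poles away from the circle. This step is necessary, because the poles of a uniformly convergent sequence in $R_n$ may approach the circle. Let $y'$ be obtained by applying $\nu$ to the $N$th partial Fourier sum of $y$. As $N\to\infty$, we have $y'\to y$ in the Wiener norm, uniformly over the family. Fix $N$ so large that (F2) applies. The loops $y'$ are holomorphic on a common annulus around the circle. The homotopy $\exp(-t\eta_+)y$ leads from $y$ to
\[ u=\exp(-\eta_+)y=\exp(\eta_-)y'. \]
The first expression is meromorphic in the disc, with the same poles as $y$. The second is holomorphic for $1<|z|<1+2\epsilon$, where $\epsilon>0$ is the same for the whole family. Both are continuous up to the circle, so $u$ is meromorphic in $|z|<1+2\epsilon$. Hence $u(tz)$, $1\le t\le1+\epsilon$, lies in $\M_n$, and the second expression shows that it is a continuous homotopy. After applying $\rho$ we have a family in $R_n^\delta$ with $\delta=(1+\epsilon)^{-1}$.

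A loop $\gamma\in R_n^\delta$ is a holomorphic map of the annulus $\delta<|z|<\delta^{-1}$ to $Y$. So the homotopy $\rho(\gamma(tz))$, $1\le t\le\delta^{-1/2}$, is defined, and it replaces $\delta$ by $\delta^{3/2}$. In finitely many such steps we can make $\delta$ as small as we like.

Finally, $(R_n^{1/2},P_n)$ is a pair of compact polyhedra. So $P_n$ is a strong deformation retract of a neighbourhood in $R_n^{1/2}$, and this neighbourhood contains $R_n^\delta$ for small $\delta$.
\end{proof}

We will filter polynomial loops as follows. Let $F$ be a finite-dimensional space of regular functions on $Y$ with no common zero. Let $p_F(\gamma)$ be the greatest integer $p$ such that $z^{-p}$ occurs in $f\circ\gamma$ for some $f\in F$. This is a bounded, semialgebraic and lower semicontinuous function on $P_N$. Divide $P_N\setminus P_n$ into \emph{strata} according to the values of finitely many such functions, and order the strata by the sum of these values. If we add them to $P_n$ one at a time, every intermediate space is compact and semialgebraic. The same applies to based loops.

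\section{The equivalence $\rat_\infty(X)\to\Omega X$.}

Let $\M=\bigcup_n\M_n$. We show that $\M$ is dense in $Y(W)$ and is, in a suitable sense, locally contractible near every point of $Y(W)$.

\begin{prop}\label{prop:local}
Every neighbourhood $U$ of a point of $Y(W)$ contains a neighbourhood $U'$ of this point with the following properties: $U'$ meets $\M$, and for each $n$ there is $N$ such that the inclusion $U'\cap\M_n\to U\cap\M_N$ is null-homotopic.
\end{prop}

\begin{proof}
The big Bruhat cell provides a rational map $\kappa$ from $\fg$ to $G$ which is a local isomorphism at $0$, with $\kappa(0)=1$.

Suppose first that the point is a loop of the form $\gamma(e^{i\theta})=\exp(\theta\lambda)x$, where $\lambda\in\fk$ and $x\in X$. Such a loop is polynomial. Fix an integer $M\ge2\|\lambda\|+1$, where $\|\lambda\|$ is the operator norm. Let $y\in\M_n$ be close to $\gamma$, and write $y=\exp(\eta_+)\exp(\eta_-)\gamma$ by (F2). We deform $y$ in three steps.

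First contract $\eta_+$ to zero. This does not change the poles.

Next, let $\zeta$ be the sum of the terms in $1,z^{-1},\ldots,z^{1-M}$ of $\kappa^{-1}(\exp\eta_-)$, and multiply by $\kappa(t\zeta)^{-1}$, $0\le t\le1$. This factor is a rational function of $z$ of bounded degree, so we stay in some $\M_N$ with $N$ independent of $y$. We arrive at $u=h\gamma$, where $h\in G(W_-)$ is close to $1$ and $h=1+O(z^{-M})$.

The loop $u$ extends meromorphically to $\C$, with all its poles in the unit disc. For $0<t\le1$ put $a_t=\exp(-i\lambda\log t)\in G$. Then
\[ a_tu(z/t)=a_th(z/t)a_t^{-1}\,\gamma(z) \]
lies in $\M_N$, and
\[ \|a_th(z/t)a_t^{-1}-1\|_W\le t^{M-2\|\lambda\|}\|h-1\|_W\le t\|h-1\|_W. \]
So this homotopy extends to $t=0$ with the value $\gamma$. All three steps stay in $U$ if $y$ is close enough to $\gamma$, and how close it must be does not depend on $n$.

Now take an arbitrary $y_0\in Y(W)$. By Proposition~\ref{prop:rho}, its component corresponds to a free homotopy class of loops on $X$. Hence it contains a closed geodesic $\gamma$ of a normal homogeneous metric, and $\gamma$ has the form considered above. By (F2) the identity component of $G(W)$ has open orbits, so $y_0=g\gamma$ with $g$ in this component. The rational loops in $G(W)$ form a subgroup. It contains $\kappa(\eta)$ for all small Laurent polynomials $\eta$, so its closure contains a neighbourhood of $1$, and therefore contains $g$.

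Choose neighbourhoods $\mathcal N$ of $g$ and $U_0$ of $\gamma$ with $\mathcal NU_0\subset U$. Let $U_0'\subset U_0$ be an open neighbourhood given by the first part of the proof. Choose a rational $g'\in\mathcal N$ with $y_0\in g'U_0'$. Multiplication by $g'$ or its inverse adds a bounded number of poles, so $U'=g'U_0'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $f:(D^j,S^{j-1})\to(X(W),R_n)$ be a map. By Proposition~\ref{prop:local} and compactness, for every $\epsilon>0$ there is $\delta>0$ with the following property. A sphere in some $\M_{n'}$ which lies within $\delta$ of a point of $f(D^j)$ contracts in some $\M_N$ within $\epsilon$ of that point.

Take a fine triangulation of $D^j$. Keep $f$ on $S^{j-1}$, send each interior vertex to a point of $\M$ close to its image under $f$, and extend over the remaining simplices by induction on dimension. This gives a map $f':D^j\to\M_N$, for some $N$, which is as close to $f$ as we wish and agrees with $f$ on $S^{j-1}$. Then $\rho\nu((1-t)f+tf')$ deforms $f$ into $R_N$ relative to the boundary. Hence $\varinjlim\pi_jR_n=\pi_jX(W)=\pi_j\mathcal LX$, and the theorem follows by passing to the fibres over $x_0$.
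\end{proof}

\section{Loops on symmetric spaces.}

In this section $\sigma$ is an involution of $K$ and $(K^\sigma)^0\subset L\subset K^\sigma$. Let $\fk=\fl\oplus\fp$ be its eigenspace decomposition, and let $\fa\subset\fp$ be a maximal abelian subspace. Put
\[ \Lambda=\{\lambda\in\fa\mid\exp(2\pi\lambda)\in L\},\qquad \gamma_\lambda(e^{i\theta})=\exp(\theta\lambda)x_0. \]
We normalize the restricted roots $\alpha$ so that $\operatorname{ad}\lambda$ acts on the root space by $i\alpha(\lambda)/2$, and denote their multiplicities by $d_\alpha$. The dominant elements $\lambda\in\Lambda^+$ index the $L$-orbits of closed geodesics through $x_0$. The orbit of $\gamma_\lambda$ is the connected manifold $L/Z_\lambda$, where $Z_\lambda$ is the centralizer of $\lambda$ in $L$. Its index is
\[ \ind\lambda=\sum_{\alpha>0}d_\alpha\,(|\alpha(\lambda)|-1)_+,\qquad x_+=\max(x,0). \]

We use two known results. The first is the Cartan decomposition
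\[ Y\bigl(\C((z))\bigr)=\bigsqcup_{\lambda\in\Lambda^+}G(\C[[z]])\,\gamma_\lambda, \]
see \cite{LV}, \cite[Theorem~8.2.9]{GN} and \cite[Theorem~4.2]{Nad}. The second is the formula
\begin{equation}\label{eq:BS}
B(\Omega';t)=\sum_{\lambda\in\Lambda^+,\ \gamma_\lambda\in\Omega'}t^{\ind\lambda}B(L/Z_\lambda;t),
\end{equation}
whose coefficients are finite. It follows from the theorems of Bott and Samelson \cite{BS} that the energy of paths from $x_0$ to a regular point, and a regular height function on $\Ad(L)\lambda$, are perfect Morse functions mod $2$. Indeed, for a regular point near $x_0$ in the dominant chamber, the geodesics correspond to the elements $\mu\in\Lambda$. Their indices are $\ind\mu+j(\mu)$, where $j(\mu)$ is the sum of the $d_\alpha$ with $\alpha>0$ and $\alpha(\mu)>0$. The critical points of the corresponding height function are the Weyl conjugates $\mu$ of $\lambda$, and their indices are $j(\mu)$.

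Let $O_\lambda$ be the space of based polynomial loops on $X$ which lie in $G(\C[[z]])\gamma_\lambda$. They all have the same degree as $\gamma_\lambda$. For an irreducible $G$-submodule $F\subset\C[Y]$ the function $p_F$ is constant on $O_\lambda$. Its value is given by an extreme weight of $F$, so it is a linear function of $\lambda\in\Lambda^+$. These linear functions span $\fa^*$ by the Cartan--Helgason theorem \cite[Chapter~V]{Hel}. Thus the $O_\lambda$ are strata in the sense of section~2.

For connected $L$ these strata are studied in \cite{Nad,CN}. We describe them directly, since $L$ is disconnected for real Grassmannians.

\begin{prop}\label{prop:bundle}
The space $O_\lambda$ is homeomorphic to a vector bundle of rank $\ind\lambda$ over $L/Z_\lambda$.
\end{prop}

\begin{proof}
Write $Z=Z_\lambda$, with Lie algebra $\fz$, and $a=\exp(2\pi\lambda)$. Since $a=\sigma(a)=a^{-1}$, the formula $c(e^{i\phi})=\exp(2\phi\lambda)$ defines a homomorphism $c:\C^*\to G$ with $c(-1)=a$. We may assume that $c(w)$ is diagonal, with entries $w^{c_p}$. Put $z=w^2$, so that $\gamma_\lambda=cx_0$ and functions of $z$ become even functions of $w$. We abbreviate $c\ell c^{-1}$ to $\ell^c$.

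\smallskip
\emph{The stabilizer of $\gamma_\lambda$.} Let $\cQ$ be the group of loops $\ell\in L_\C(W_+)$, in the variable $w$, with $\ell(-w)=a\ell(w)a$. Let $\cS\subset\cQ$ consist of the loops whose $(p,q)$ entry is divisible by $w^{|c_p-c_q|}$ for all $p,q$. We claim that $\cS^c$ is the stabilizer of $\gamma_\lambda$ in the group $G(W_+)$ of loops in $z$. It is clearly contained in the stabilizer. Conversely, if $b\gamma_\lambda=\gamma_\lambda$, then $s=c^{-1}bc$ has values in $L_\C$ and $s(-w)=as(w)a$. Both $csc^{-1}=b$ and $c^{-1}sc=\sigma(b)$ are holomorphic in the disc, which gives the required divisibility.

\smallskip
\emph{A slice for $\cS$ in $\cQ$.} The operator $(\operatorname{ad}\lambda)^2$ preserves $\fl$. Hence $\fl=\bigoplus_{h\ge0}\fl^h$, where the matrices in $\fl^h$ have non-zero entries only for $|c_p-c_q|=h$. Here $\fl^0=\fz$, and for $h>0$ the dimension of $\fl^h$ is the sum of the $d_\alpha$ with $\alpha(\lambda)=h$. The element $a$ acts on $\fl^h$ by $(-1)^h$. Put
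\[ E_0=\bigoplus_{h>0,\ h\ {\rm even}}i\,\fl^h,\qquad
E_j=\bigoplus_{h>j,\ h\equiv j\ (2)}\fl^h\otimes\C\quad(j>0),\qquad E=\bigoplus_jE_j. \]
The group $Z$ acts linearly on $E$. Each $\fl^h$ with $h>0$ contributes $(h-1)\dim\fl^h$ to the real dimension of $E$, so $\dim E=\ind\lambda$. For $v\in E$ let
\[ \varepsilon_v(w)=\exp(v_0)\exp(v_1w)\exp(v_2w^2)\cdots\in\cQ. \]
Let $\cS^+$ be the set of $s\in\cS$ with $s(0)\in\exp(i\fz)$, so that $\cS=Z\cS^+$. Every $\ell\in\cQ$ has a unique and continuous decomposition
\begin{equation}\label{eq:slice}
\ell=q\,\varepsilon_v\,s,\qquad q\in L\cap\cQ,\quad v\in E,\quad s\in\cS^+.
\end{equation}
At $w=0$ this is Mostow's decomposition \cite{Mw} of the centralizer of $a$ in $L_\C$, and it reduces us to the case $\ell(0)=1$. If $\ell=1+\xi w^j+\cdots$, write $\xi=v_j+\xi'$ with $v_j\in E_j$ and $\xi'\in\bigoplus_{h\le j}\fl^h\otimes\C$. Then $\exp(\xi'w^j)\in\cS$, and we replace $\ell$ by $\exp(-v_jw^j)\,\ell\exp(-\xi'w^j)$. After finitely many steps the remainder lies in $\cS$. For uniqueness, suppose that $v$ and $v'$ first differ at an index $j>0$. Then $\varepsilon_{v'}^{-1}\varepsilon_v=1+(v_j-v_j')w^j+\cdots$ does not lie in $\cS$.

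\smallskip
\emph{The map from the vector bundle.} The loop $(\varepsilon_v^*\varepsilon_v)^c$ is positive and even. By (F1), it equals $b_v^*b_v$ for a unique $b_v\in G(W_+)$, in the variable $z$, with $b_v(1)=\varepsilon_v(1)$. The loop $b_vc\,\varepsilon_v^{-1}$ is unitary, so $b_v\gamma_\lambda$ is a based loop on $X$. It belongs to $O_\lambda$. As $b_{\Ad(u)v}=ub_vu^{-1}$ for $u\in Z$, we get a continuous map
\[ \Psi:L\times_ZE\to O_\lambda,\qquad (k,v)\mapsto kb_v\gamma_\lambda. \]

Suppose that $b\in G(W_+)$ and that $b\gamma_\lambda$ is a based loop on $X$. On the circle $bc$ takes values in $KL_\C$, so $c^{-1}b^*bc$ takes values in $\exp(i\fl)$. By (F1) for the group $L^0$, it equals $\ell^*\ell$ for a normalized $\ell$, and uniqueness implies that $\ell\in\cQ$. Applying \eqref{eq:slice} and (F1), we obtain a unique and continuous decomposition
\begin{equation}\label{eq:b}
b=k\,b_v\,s^c,\qquad k\in K,\quad v\in E,\quad s\in\cS^+.
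\end{equation}
Evaluation at $1$ shows that $k\in L$, and so $b\gamma_\lambda=\Psi(k,v)$.

If $\Psi(k,v)=\Psi(k',v')$, then $k'b_{v'}=kb_vus^c=ku\,b_{\Ad(u^{-1})v}\,s^c$ for some $u\in Z$ and $s\in\cS^+$. By the uniqueness in \eqref{eq:b}, $k'=ku$ and $v'=\Ad(u^{-1})v$. So $\Psi$ is injective.

\smallskip
\emph{The inverse map.} It remains to write each $\gamma\in O_\lambda$ as $b\gamma_\lambda$, with $b\in G(W_+)$ depending continuously on $\gamma$ near any given point. Fix a large $M$ and let $n=\deg\gamma_\lambda$. The jets $z^n\gamma\bmod z^M$ lie in a single orbit of the algebraic group $G(\C[z]/z^M)$, and the orbit map has continuous local sections. Each element of this group is uniquely of the form $g_0\exp(\xi_1z+\cdots+\xi_{M-1}z^{M-1})$, which is an entire function. So we find an entire $b':\C\to G$, locally continuous in $\gamma$, with $(b')^{-1}\gamma=\gamma_\lambda+O(z^{M-n})$.

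Now $x=c^{-1}(b')^{-1}\gamma$ is an entire function of $w$ with values in $Y$. It satisfies $x(-w)=ax(w)$ and $x=x_0+O(w^{M'})$, where $M'\to\infty$ with $M$. Let $g:\C\to G$ be its horizontal lift with $g(0)=1$, for the invariant holomorphic connection on $G\to Y$ defined by $\fp\otimes\C$. This lift solves a linear differential equation with coefficients of order $O(w^{M'-1})$. So it is entire, it depends continuously on $x$, and $g=1+O(w^{M'})$. By uniqueness, $g(-w)=ag(w)a$. For large $M$ it follows that $g^c$ is even and entire, and we can take $b=b'g^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $A'\subset A$ be compact semialgebraic sets with $A\setminus A'=O_\lambda$. A map $(D^j,S^{j-1})\to(A,A')$ with $j<\ind\lambda$ can be moved off the zero section of $O_\lambda$, and then pushed radially out of any given disc bundle. It then lies in a neighbourhood of $A'$ which deforms into $A'$. So the pair $(A,A')$ is $(\ind\lambda-1)$-connected. Moreover, $A/A'$ is the Thom space of $O_\lambda$, so the pair has Poincar\'e polynomial $t^{\ind\lambda}B(L/Z_\lambda;t)$.

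The space $\pol_N\cap\Omega'$ is obtained from $\pol_n\cap\Omega'$ by adding strata of index at least $\iota$. Hence this pair is $(\iota-1)$-connected. Letting $N\to\infty$, we get the first assertion from Proposition~\ref{prop:pol} and Theorem~\ref{thm:limit}.

Now add all the strata in $\Omega'$, in order of degree. By \eqref{eq:BS}, the Poincar\'e polynomials of the successive pairs sum to the Poincar\'e series of the limit. So all the connecting homomorphisms vanish mod $2$. This proves the injectivity on homology and the formula for $B(\rat_n(X);t)$. It also shows that $H_\iota(\rat_n(X)\cap\Omega';\Z/2)\to H_\iota(\Omega';\Z/2)$ is not surjective if $\iota<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gr}]
Here $\Lambda=\Z^k$, and $\gamma_\lambda$ rotates $k$ orthogonal lines, in mutually orthogonal planes, through the angles $\pi\lambda_j$. Its degree is $N=\sum|\lambda_j|$ and its class in $\pi_1X=\Z/2$ is $N\bmod2$. The positive roots are $\lambda_i\pm\lambda_j$, of multiplicity $1$, and $\lambda_j$, of multiplicity $m-k$. Signs do not affect the index, so we take $\lambda_j\ge0$. Then
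\[ \ind\lambda=\sum_{i<j}\bigl((\lambda_i+\lambda_j-1)_++(|\lambda_i-\lambda_j|-1)_+\bigr)+(m-k)\sum_j(\lambda_j-1)_+. \]
Put $r=\min(k,N)$. We may assume that $\lambda_j=0$ for $j>r$. Keeping only the terms with $i,j\le r$, we get
\[ \ind\lambda\ge(r-1)N-\binom r2+(m-k)(N-r)=(N-r)(m-1)+\binom r2. \]
Equality holds when any two of the $\lambda_j$ differ by at most $1$. The bound is non-decreasing in $N$, so $\iota$ is its value at $N=n+2$.
\end{proof}

\section{Contact orders and stabilization.}

We return to a general $X$. Apply functorial resolution of singularities \cite{Kol} to the projective closure of $Y$ and its part at infinity. We obtain a smooth projective $G$-variety $\overline Y$, defined over $\R$, whose boundary $D=\overline Y\setminus Y=\bigcup D_i$ is a divisor with simple normal crossings. All the centres of the blow-ups lie at infinity, so $D$ supports an effective ample divisor. Let $T=T_{\overline Y}(-\log D)$ be the bundle of vector fields tangent to $D$. The group $G$ preserves each $D_i$, so the elements of $\fg$ give sections of $T$. These sections generate $T$ over $Y$.

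The isotropy representation is orthogonal, so the square of the canonical bundle of $Y$ has a non-zero invariant section $\omega$, which we take to be real. Let $e_i$ be the order of its pole along $D_i$ as a section of $(\det T)^{-2}$. Let $h_i>0$ be the multiplicity of $D_i$ in the pullback of the hyperplane at infinity. Put
\[ s=\min_i\,e_i/h_i. \]
For $X=\RP^m$ we can take $\overline Y=\CP^m$, with $D$ a quadric, and then $s=m-1$.

\begin{prop}\label{prop:positive}
If $\fl$ is its own normalizer in $\fk$, then $s>0$.
\end{prop}

\begin{proof}
Pulling back $\omega$ by the surjections $\fg\to T_yY$ gives an equivariant morphism $\Phi:Y\to{\rm Sym}^2\bigwedge^d\fg^*$. Since $\fg$ consists of sections of $T$, the pole of $\Phi$ along $D_i$ has order at most $e_i$.

The vector $\Phi(x_0)$ is real, and its stabilizer in $K$ is the normalizer $L'$ of $\fl$. So its $G$-orbit is closed and is isomorphic to $G/L'_\C$. By hypothesis $L$ has finite index in $L'$, so $\Phi$ is proper. Therefore it has a pole along every $D_i$.
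\end{proof}

A disc $y\in\M$ with no pole except at $0$ extends to a map of the closed disc to $\overline Y$. Let $\mu_i$ be its order of contact with $D_i$ at $0$, and let $\M(\mu)$ be the space of such discs with given $\mu=(\mu_i)$. Put $P(\mu)=\M(\mu)\cap X(W)$. This space consists of polynomial loops of degree $h\cdot\mu=\sum h_i\mu_i$. The action of $G(W_+)$ preserves contact orders, so $\rho$ retracts $\M(\mu)$ onto $P(\mu)$.

Let $A=\sum c_iD_i$ be very ample, and let $F=H^0(\overline Y,\mathcal O(A))\subset\C[Y]$. Then $p_F=c\cdot\mu$ on $P(\mu)$. Such divisors $A$ generate the group of divisors supported on $D$, so the $P(\mu)$ are strata in the sense of section~2. In the projective embedding defined by $A$, the extension of $y\in\M(\mu)$ has homogeneous coordinates
\begin{equation}\label{eq:coord}
z^{c\cdot\mu}f(y(z)),\qquad f\in F.
\end{equation}
They lie in $W_+$ and have no common zero. Hence the extension depends continuously on $y\in\M(\mu)$.

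\begin{prop}\label{prop:manifold}
The stratum $P(\mu)$ is empty or is a manifold of dimension $d+e\cdot\mu$.
\end{prop}

\begin{proof}
The points of $P(\mu)$ are the real morphisms $\gamma:\CP^1\to\overline Y$ with $\gamma^*D_i=\mu_i[0]+\mu_{i'}[\infty]$, where $D_{i'}$ is the conjugate of $D_i$. For such morphisms the coordinates \eqref{eq:coord} are forms of a fixed degree without common zeros. So the topology of $P(\mu)$ is that of the real locus of the scheme of morphisms with these prescribed pullbacks.

This scheme has tangent space $H^0(\gamma^*T)$ at $\gamma$, and it is smooth there if $H^1(\gamma^*T)=0$ \cite[\S5]{KM}. The bundle $\gamma^*T$ is generically generated by its global sections. So it is a sum of line bundles of non-negative degrees, and $H^1$ vanishes. The degree of $\gamma^*T$ is $\frac12\sum e_i(\mu_i+\mu_{i'})=e\cdot\mu$, whence $\dim H^0=d+e\cdot\mu$.
\end{proof}

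\begin{prop}\label{prop:small}
If $\mu\ne0$, the homology of $P(\mu)$ with any local coefficients vanishes in dimensions $2d$ and higher.
\end{prop}

\begin{proof}
It is enough to prove this for $\M(\mu)$, of which $P(\mu)$ is a retract. Let $I=\{i\mid\mu_i>0\}$, and let $D_I$ be the set of points which lie on $D_i$ exactly for $i\in I$. Let $N_I\to D_I$ be the fibre product of the line bundles $\mathcal O(D_i)$, $i\in I$, with their zero sections removed. It is homotopy equivalent to a torus bundle over $D_I$, which is a manifold of dimension $2d-|I|<2d$.

Define $\M(\mu)\to N_I$ by sending $y$ to $y(0)$ together with the leading coefficients, along $y$, of the canonical sections of the $\mathcal O(D_i)$. We claim that this map is a weak equivalence. By \cite[Theorem~6]{McC}, this can be checked over the members of an open cover which is closed under intersections. So it suffices to work over an open set $U\subset D_I$ contained in a coordinate polydisc in which $D$ is given by $\prod_{i\in I}u_i=0$.

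The homotopy $y(tz)$, with $t$ decreasing from $1$ to a small positive number, moves any compact family of discs with centres in $U$ into this polydisc. There a disc has coordinates $z^{\mu_j}f_j(z)$, where we put $\mu_j=0$ for the coordinates with $j\notin I$, and $f_j$ has no zeros for $j\in I$. The homotopy $z^{\mu_j}f_j(tz)$, with $t$ decreasing from $1$ to $0$, stays in the polydisc by the maximum principle and makes each $f_j$ constant. Both homotopies preserve the space of discs with constant $f_j$. This space is the product of $U$ and $|I|$ punctured discs, and it maps to $N_I|_U$ by a homotopy equivalence.
\end{proof}

\begin{prop}\label{prop:range}
If $s>0$, then for all large $n$ the inclusion $\rat_n(X)\hookrightarrow\Omega X$ is a homotopy equivalence up to dimension $J_n=\lfloor s(n+1)\rfloor-d$.
\end{prop}

\begin{proof}
By Poincar\'e duality and the last two propositions, the compactly supported cohomology of $P(\mu)$, $\mu\ne0$, with any local coefficients vanishes in dimensions at most $e\cdot\mu-d$. Every stratum outside $P_n$ has $e\cdot\mu\ge s\,h\cdot\mu\ge s(n+1)$. Adding the strata one at a time, we find that
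\begin{equation}\label{eq:vanish}
H^j(P_N,P_n;\mathcal F)=0\qquad\text{for } j\le J_n,
\end{equation}
for all $N>n$ and all local systems $\mathcal F$ on $P_N$.

Fix $n_0$ with $J_{n_0}\ge1$. For $N>n\ge n_0$, the restriction $H^0(P_N;\mathcal F)\to H^0(P_n;\mathcal F)$ is an isomorphism. Constant coefficients show that $P_n\to P_N$ is bijective on $\pi_0$. On each component, take for $\mathcal F$ the functions on the cosets of the image of $\pi_1P_n$ in $\pi_1P_N$. This shows that the map is surjective on $\pi_1$.

By Proposition~\ref{prop:pol} and Theorem~\ref{thm:limit}, $\varinjlim\pi_jP_n=\pi_j\mathcal LX$. The groups $\pi_1X$ and $\pi_2X$ are finitely generated and virtually abelian, so $\pi_1\mathcal LX$ is finitely presented at every basepoint. As $P_{n_0}$ is a finite polyhedron, the kernel of $\pi_1P_{n_0}\to\pi_1\mathcal LX$ on each of its components is normally generated by finitely many elements. All of these die in some $P_{n_1}$. Hence $P_n\to P_N$ is an isomorphism on $\pi_1$ for $N>n\ge n_1$.

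For such $n$, suppose that $\Pi=\pi_j(P_N,P_n)$ is the first non-zero relative homotopy group of a component. By the Hurewicz theorem for the universal covers, the $j$th relative cohomology of this component with coefficients in $\Pi$ is ${\rm Hom}_{\pi_1}(\Pi,\Pi)\ne0$. So $j>J_n$ by \eqref{eq:vanish}. It remains to let $N\to\infty$ and apply Proposition~\ref{prop:pol}.
\end{proof}

Propositions~\ref{prop:positive} and~\ref{prop:range} show that a) implies b) in Theorem~\ref{thm:hom}. Clearly b) implies c).

\begin{rem}
The range cannot grow faster than linearly. Indeed, c) forces $\pi_1X$ to be finite. The Serre spectral sequence of the path fibration over the universal cover then shows that $\Omega X$ has non-zero mod $2$ homology in at least one of any $d$ consecutive non-negative dimensions. On the other hand, $\dim\pol_n\le(2n+1)\dim V$.
\end{rem}

\section{Isolated loops.}

The following statement completes the proof of Theorem~\ref{thm:hom}.

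\begin{prop}
If $\fl$ is not its own normalizer, then $X$ has an equivariant embedding for which $\pi_0\rat_n(X)\to\pi_0\Omega X$ fails to be bijective for infinitely many $n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:pol} the set $\pi_0\rat_n(X)$ is finite, so we may assume that $\pi_1X$ is finite.

Let $\widetilde X=K/L^0$. It covers $X$ with deck group $\Gamma=L/L^0$, acting on the right. The compact group $N_K(L^0)/L^0$ has positive dimension, so it contains a circle subgroup $C=L'/L^0$. Embed $K/L'$ equivariantly in a representation $V'$, in such a way that one coordinate is the constant $1$. Let $\varphi:\widetilde X\to K/L'\subset V'$ be the projection. The formula
\[ x\longmapsto(1,x)\otimes\prod_{g\in\Gamma}\varphi(\tilde xg)\ \in\ (\R\oplus V)\otimes{\rm Sym}^{|\Gamma|}V', \]
where $\tilde x$ is any lift of $x$, defines a new equivariant embedding of $X$. Let $\deg'$ and $P'_n$ refer to this embedding.

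The polynomial loops are the same for both embeddings: they are the morphisms $\C^*\to G/L_\C$ which take the circle to $X$. Suppose that such a loop $\gamma$ lifts to a loop $\tilde\gamma$ on $\widetilde X$. The lift is also polynomial, because $G/L^0_\C\to G/L_\C$ is a finite covering. The lowest Fourier coefficients of the factors above have a non-zero product, so
\begin{equation}\label{eq:sum}
\deg'\gamma=\deg\gamma+\sum_{g\in\Gamma}\deg\varphi(\tilde\gamma g).
\end{equation}

Let $\tilde\gamma_j$ be the loop $z\mapsto z^j$ on the circle $C\subset\widetilde X$, and let $\gamma_j$ be its projection to $X$. It is polynomial, and $\deg'\gamma_j=|j|n_1$ for some $n_1>0$. Fix $j\ne0$, put $n=|j|n_1$, and let $\gamma\in P_n'$ be close to $\gamma_j$. Then $\gamma$ has a lift $\tilde\gamma$ close to $\tilde\gamma_j$.

Each term on the right of \eqref{eq:sum} is lower semicontinuous, while their sum for $\gamma$ is at most their sum for $\gamma_j$. So each term takes the same value for both loops. In particular $\deg\varphi(\tilde\gamma)=0$, so $\varphi(\tilde\gamma)$ is constant and $\tilde\gamma$ lies in a translate of $C$. A morphism $\C^*\to\C^*$ is a monomial, and $\deg'\gamma=n$. Therefore $\gamma\in K\gamma_j\cup K\gamma_{-j}$.

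It follows that the compact set $K\gamma_j\cup K\gamma_{-j}$ is open in $P_n'$. It contains no constant loop. By Proposition~\ref{prop:pol}, $\gamma_j$ cannot be joined to a constant loop through rational loops with $\deg'\le n$. However, $\gamma_j$ is null-homotopic in $X$ whenever $j$ is divisible by the order of $\pi_1X$.
\end{proof}

\end{document}
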